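\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Maximal real polynomial singularities]{Real polynomial maps with the maximal number of singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a singularity type of codimension $m$, we ask at how many points it can occur for a polynomial map $\psi:S^m\to\R^k$. For components of degree $d$ this number is known to be $O(d^m)$.

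For the singularities of first order we find the exact maximum, in all dimensions and for all degrees $d_1,\dots,d_k$. If the Thom--Boardman stratum $\Sigma^i$ has codimension $m$, the maximum is
\[ 2\,s_\lambda(1,d_1-1,\dots,d_k-1), \]
where $s_\lambda$ is the Schur polynomial of a rectangle. Thus all the complex points counted by the Thom--Porteous formula can be real. The case $k=1$ is Kozhasov's theorem on real eigenvectors of symmetric tensors.

For Whitney cusps of maps $S^2\to\R^2$ the complex count is not attained in every degree. We prove that it is attained asymptotically: the maximal number of cusps is
\[ (10+o(1))\,d^2. \]
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the largest number of singular points of a polynomial map
\[ \psi=(\psi_1,\dots,\psi_k):S^m\to\R^k, \]
where $\psi_j$ is the restriction to the unit sphere of a real homogeneous polynomial $P_j$ of degree $d_j\ge1$. Following Lerario and Stecconi \cite{LS}, a ``singularity'' is the preimage $j^r\psi^{-1}(W)$ of a semialgebraic set $W\subseteq J^r(S^m,\R^k)$ under the jet extension of $\psi$. We consider sets $W$ of codimension $m$, so that for a generic map the singularity is finite.

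When all the degrees equal $d$, it is proved in \cite{LS} that a generic map has $O(d^m)$ such points, while for the usual singularity types a random Kostlan map has on average $\Theta(d^{m/2})$ of them. The first estimate leaves two questions open.

(1) What is the maximal number of points, or at least its leading term?

(2) Complex geometry gives an upper bound for this number. Is the bound attained, that is, can all the complex singular points be real?

The answers are known for the critical points of a function. Cartwright and Sturmfels \cite{CS} computed the complex number, Abo, Seigal and Sturmfels \cite{ASS} conjectured that it is attained over the reals, and Kozhasov \cite{Koz} proved their conjecture. Here we answer both questions exactly for all singularities of first order, and asymptotically for Whitney cusps.

\subsection{First order singularities and real Schubert calculus}
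Up to changes of coordinates in the source and in the target, the only invariant of a $1$-jet is the dimension $i$ of its kernel. The corresponding stratum $\Sigma^i\subset J^1(S^m,\R^k)$ has codimension $iq$, where $q=k-m+i$ is the dimension of the cokernel. We say that $x$ is a \emph{transversal $\Sigma^i$ point} of $\psi$ if $j^1\psi$ meets $\Sigma^i$ transversally at $x$. For a generic polynomial map all $\Sigma^i$ points are transversal.

\begin{thm}\label{thm:first}
Let $i,q\ge1$, $m=iq$ and $k=m-i+q$. Let $\lambda$ be the rectangular partition with $q$ rows of length $i$, and let $s_\lambda$ be its Schur polynomial. For all $d_1,\dots,d_k\ge1$, the maximal number of transversal $\Sigma^i$ points of a polynomial map $\psi:S^m\to\R^k$ with components of degrees $d_1,\dots,d_k$ is
\begin{equation}\label{eq:main}
2\,s_\lambda(1,d_1-1,\dots,d_k-1).
\end{equation}
\end{thm}

The number \eqref{eq:main} is twice the Thom--Porteous count of complex solutions in projective space, the factor $2$ coming from antipodal points. For equal degrees, the hook content formula gives the optimal constant in the estimate $O(d^m)$:
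\[
2\,s_\lambda(1,d-1,\dots,d-1)=\Bigg(2\prod_{a=1}^{q}\prod_{b=1}^{i}\frac{m-i+a+b-1}{a+b-1}\Bigg)d^m+O(d^{m-1}).
\]

Let us explain the construction. Each component of the extremal map has the form
\[ \psi_j=\e\,T_j(\ell_{j1})+\e^2\,T_j(\ell_{j2})+\e^3\,T_j(\ell_{j3})+\cdots, \]
where the $\ell_{ja}$ are linear forms and $T_j$ is a rescaled Chebyshev polynomial. Perturbations of this kind go back to Gichev and Kozhasov, see \cite{Koz}. For one function they produce one pair of critical points for each choice of critical points of the first few summands. For several functions each such choice produces instead a whole Schubert problem for the kernel of $d\psi$. Its number of complex solutions is a coefficient of $s_\lambda$. We make all these problems real at once, using the reality of Schubert calculus for osculating flags, due to Mukhin, Tarasov and Varchenko \cite{MTV} after Sottile \cite{Sot}.

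\subsection{Whitney cusps}
The basic singularity of higher order is the cusp of a map between surfaces, for which \cite{LS} gives the bound $O(d^2)$. Farnik, Jelonek and Ruas \cite{FJR} proved that a generic complex map $\C^2\to\C^2$ of degree $d$ has $5d^2-12d+7$ cusps. Counts for other Newton polygons are studied in \cite{ER,EVY}, and an algorithm for counting the real cusps of a given map is in \cite{KS}.

Denote by $\kappa(d)$ the maximal number of cusps of a polynomial map $S^2\to\R^2$ with components of degree $d$.

\begin{thm}\label{thm:cusps}
For every $d$ we have $\kappa(d)\le 2(5d-1)(d-1)$, and
\[ \lim_{d\to\infty}\frac{\kappa(d)}{d^2}=10. \]
Likewise, there are real polynomial maps $\R^2\to\R^2$ of degree $d$ with $(5-o(1))d^2$ real cusps.
\end{thm}

In contrast with Theorem \ref{thm:first}, the upper bound is not attained in every degree: for $d=2$ it equals $18$, whereas $\kappa(2)=6$ (Example \ref{ex:two}).

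The lower bound uses a degeneration of the type introduced by Viro \cite{Viro}, and applied to systems of equations by Sturmfels \cite{Stu}. Each vertex of the tropical curves of the two components gives one cusp, which is automatically real. Each crossing of the two curves gives three complex cusps, and the difficulty is to make all three real at almost every crossing. We achieve this with two translated copies of one tropical curve, defined by the multinomial coefficients.

\begin{remark}
The two theorems give the sharp leading constant for all the stable singularities of maps on $S^2$ that occur at isolated points: $2d^2$ critical points, $10d^2$ cusps and $6d^2$ cross-caps. They fall short of determining this constant for a general $W$. In particular we do not treat singularities of positive dimension, swallowtails and higher Morin singularities, or the question on critical points of a fixed index mentioned in \cite{LS}.
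\end{remark}

\subsection{Structure of the paper}
In Section \ref{sec:first} we prove Theorem \ref{thm:first}, by combining Proposition \ref{prop:upper} and Proposition \ref{prop:lower}. In Section \ref{sec:cusps} we prove Theorem \ref{thm:cusps}. The two sections are independent, except for the classical count of critical points of a function. Appendix 1 contains three examples.

\section{First order singularities and real Schubert calculus}\label{sec:first}

Throughout this section $i,q,m,k$ are as in Theorem \ref{thm:first}. We write $n=m+1$ and $V=\R^n$, and we denote by $V^*$ the space of linear forms on $V$.

\subsection{The upper bound}
Consider the Grassmann bundle
\[ \mathcal G=\{(x,S)\,:\,x\in S^m,\ S\subseteq x^\perp,\ \dim S=i\}, \]
which has dimension $m+i(m-i)=ki$. A map $\psi$ defines a section
\[ \sigma_\psi(x,S)=\big(d_x\psi_1|_S,\dots,d_x\psi_k|_S\big)\in (S^*)^k \]
of a vector bundle of rank $ki$ on $\mathcal G$.

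\begin{lemma}\label{lem:section}
The projection $(x,S)\mapsto x$ is a bijection from the nondegenerate zeros of $\sigma_\psi$ to the transversal $\Sigma^i$ points of $\psi$.
\end{lemma}
\begin{proof}
The pair $(x,S)$ is a zero if and only if $S\subseteq\ker d_x\psi$. If the inclusion is strict, the zero is not isolated. Suppose that $S=\ker d_x\psi$. Along the fiber of $\mathcal G$, the derivative of $\sigma_\psi$ maps $\Hom(S,x^\perp/S)$ isomorphically onto $\Hom(S,\operatorname{im}d_x\psi)$. Hence the zero is nondegenerate if and only if the induced map
\[ T_xS^m\to\Hom(\ker d_x\psi,\operatorname{coker}d_x\psi) \]
is an isomorphism. This is the transversality of $j^1\psi$ to $\Sigma^i$.
\end{proof}

Let $\mathcal S$ be the tautological bundle on $\Gr=\Gr_i(\C^n)$. For a space $L$ of linear forms, of dimension $a+1\le i+1$, put
\[ \Omega(L)=\{S\in\Gr\,:\,\text{some nonzero }\ell\in L\text{ vanishes on }S\}. \]
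This is a special Schubert variety, of class $c_{i-a}(\mathcal S^*)$. Let $\mathcal A$ be the set of integer vectors $\alpha=(\alpha_0,\dots,\alpha_k)$ with $0\le\alpha_j\le i$ and $\alpha_0+\dots+\alpha_k=m$. For $\alpha\in\mathcal A$ define
\[ K_\alpha=\int_{\Gr}\ \prod_{j=0}^k c_{i-\alpha_j}(\mathcal S^*). \]
By Pieri's rule, $K_\alpha$ counts the semistandard tableaux with $n-i$ rows of length $i$ in which the letter $j\in\{0,\dots,k\}$ appears $i-\alpha_j$ times. Replace each column by its complement in $\{0,\dots,k\}$ and reverse the order of the columns. Since $k+1-(n-i)=q$, this is a bijection with the semistandard tableaux of shape $\lambda$ and content $\alpha$. Therefore
\begin{equation}\label{eq:schur}
s_\lambda(e_0,\dots,e_k)=\sum_{\alpha\in\mathcal A}K_\alpha\,e_0^{\alpha_0}\cdots e_k^{\alpha_k}.
\end{equation}

\begin{prop}\label{prop:upper}
The number of transversal $\Sigma^i$ points of $\psi$ is at most \eqref{eq:main}.
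\end{prop}
\begin{proof}
Put $e_0=1$ and $e_j=d_j-1$. On $\CP^m\times\Gr$ consider the bundle and the section
\[ E=\bigoplus_{j=0}^k\mathcal S^*\otimes\mathcal O(e_j),\qquad
\big(\langle x,\cdot\rangle|_S,\ d_xP_1|_S,\ \dots,\ d_xP_k|_S\big). \]
The rank of $E$ and the dimension of the base both equal $(k+1)i$. On real points, the first component cuts out transversally the quotient of $\mathcal G$ by the antipodal map, and the other components give $\sigma_\psi$. So each antipodal pair of nondegenerate zeros of $\sigma_\psi$ gives a nondegenerate zero of this section, and different pairs give different zeros.

Nondegenerate zeros persist under perturbation. Since $E$ is globally generated, a generic section has exactly $\int c_{\mathrm{top}}(E)$ zeros. If $h$ is the hyperplane class, then
\[ c_i(\mathcal S^*\otimes\mathcal O(e))=\sum_{a=0}^i(eh)^a\,c_{i-a}(\mathcal S^*). \]
By \eqref{eq:schur} we get $\int c_{\mathrm{top}}(E)=s_\lambda(e_0,\dots,e_k)$, and Lemma \ref{lem:section} concludes the proof.
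\end{proof}

\subsection{Real Schubert problems on the sphere}
Identify $V^*$ with $\R^n$ and let $\gamma(t)=(1,t,\dots,t^m)$ be the rational normal curve. Denote by $L^a(t)$ the span of $\gamma(t),\gamma'(t),\dots,\gamma^{(a-1)}(t)$. We use the following special case of the theorem of Mukhin, Tarasov and Varchenko.

\begin{thm}[\cite{MTV}]\label{thm:MTV}
Let $t_0,\dots,t_k$ be distinct real numbers and $\alpha\in\mathcal A$. Then the varieties $\Omega(L^{\alpha_j+1}(t_j))$, $j=0,\dots,k$, intersect transversally in $K_\alpha$ points, all of which are real.
\end{thm}

On the sphere one of the $k+1$ Schubert conditions cannot be chosen freely, because it is determined by the others through the scalar product. The next lemma deals with this. Given linear forms
\[ \ell=(\ell_{ja})\in (V^*)^{k(i+1)},\qquad 1\le j\le k,\quad 1\le a\le i+1, \]
we write
\[ L_j^a=\operatorname{span}(\ell_{j1},\dots,\ell_{ja}),\qquad F_\alpha=L_1^{\alpha_1}+\dots+L_k^{\alpha_k}. \]
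If this sum is direct, the orthogonal complement $F_\alpha^\perp\subseteq V^*$ has dimension $\alpha_0+1$.

\begin{lemma}\label{lem:real}
There is a nonempty open set of $\ell$ with the following property. For every $\alpha\in\mathcal A$ the sum $F_\alpha$ is direct, and
\begin{equation}\label{eq:schubert}
\Omega(F_\alpha^\perp)\cap\Omega(L_1^{\alpha_1+1})\cap\dots\cap\Omega(L_k^{\alpha_k+1})
\end{equation}
is a transversal intersection consisting of $K_\alpha$ real points.
\end{lemma}
\begin{proof}
The property is open, so it is enough to give one example. All scalar products on $V$ are linearly equivalent, so we may also choose the scalar product.

Fix distinct real numbers $t_0,\dots,t_k$ and take $\ell_{ja}=\gamma^{(a-1)}(t_j)$. By Hermite interpolation, for every $\alpha\in\mathcal A$ the sum $F_\alpha$ is direct and
\begin{equation}\label{eq:direct}
F_\alpha\oplus L^{\alpha_0+1}(t_0)=V^*.
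\end{equation}
Let $b_a=\gamma^{(a-1)}(t_0)$ for $a=1,\dots,n$. For $\eta>0$ give $V^*$ the scalar product in which the $b_a$ are orthogonal and $|b_a|^2=\eta^{-a}$.

When $\eta=1$, equation \eqref{eq:direct} says that $F_\alpha^\perp$ is the graph of a linear map from $\operatorname{span}(b_1,\dots,b_{\alpha_0+1})$ to the span of the other $b_a$. For general $\eta$, the space $F_\alpha^\perp$ is the image of this graph under $b_a\mapsto\eta^ab_a$. Hence $F_\alpha^\perp\to L^{\alpha_0+1}(t_0)$ as $\eta\to0$. Since $\mathcal A$ is finite, Theorem \ref{thm:MTV} gives the property for small $\eta$.
\end{proof}

For $\alpha\in\mathcal A$ and real numbers $c=(c_{ja})_{a\le\alpha_j}$, consider the system
\begin{equation}\label{eq:limit}
\begin{aligned}
\ell_{ja}(x)&=c_{ja} &&(1\le j\le k,\ 1\le a\le\alpha_j),\\
\Big(\ell_{j,\alpha_j+1}+\sum_{a\le\alpha_j}u_{ja}\ell_{ja}\Big)\Big|_S&=0 &&(1\le j\le k).
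\end{aligned}
\end{equation}
The unknowns are $(x,S)\in\mathcal G$ and the real numbers $u=(u_{ja})_{a\le\alpha_j}$. There are as many equations as unknowns.

\begin{lemma}\label{lem:limit}
There exist $\ell$ and $\tau>0$ such that, for every $\alpha\in\mathcal A$ and every $c$ with all $|c_{ja}|<\tau$, the system \eqref{eq:limit} has $2K_\alpha$ nondegenerate solutions with distinct $(x,S)$, at each of which
\begin{equation}\label{eq:far}
|\ell_{j,\alpha_j+1}(x)|>\tau\qquad(1\le j\le k).
\end{equation}
\end{lemma}
\begin{proof}
By the implicit function theorem it is enough to treat $c=0$, with \eqref{eq:far} replaced by $\ell_{j,\alpha_j+1}(x)\ne0$.

For integers $0\le\beta_j\le\alpha_j$, consider the more general system
\begin{equation}\label{eq:beta}
\ell_{ja}(x)=0\quad(a\le\alpha_j),\qquad
\Big(\ell_{j,\beta_j+1}+\sum_{a\le\beta_j}u_{ja}\ell_{ja}\Big)\Big|_S=0,
\end{equation}
where $j=1,\dots,k$. Since $x\notin S$, the value of a linear form at $x$ and its restriction to $S$ can be prescribed independently. So, for fixed $(x,S,u)$, the left hand sides of \eqref{eq:beta} form a surjective linear function of $\ell$. This remains true if we add one of the equations $\ell_{j,\alpha_j+1}(x)=0$.

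By parametric transversality, the following hold for almost every $\ell$.
\begin{enumerate}
\item If $\beta_j<\alpha_j$ for some $j$, then \eqref{eq:beta} has no solutions, since there are more equations than unknowns.
\item If $\beta_j=\alpha_j$ for all $j$, then all solutions are nondegenerate, and none of them satisfies an equation $\ell_{j,\alpha_j+1}(x)=0$.
\end{enumerate}
Choose such an $\ell$ in the open set of Lemma \ref{lem:real}, and let $S$ be a point of \eqref{eq:schubert}. Some nonzero real form in $F_\alpha^\perp$ vanishes on $S$. Up to a scalar it is $\langle x,\cdot\rangle$ with $|x|=1$. Then $(\pm x,S)\in\mathcal G$, and $\ell_{ja}(x)=0$ for $a\le\alpha_j$.

For each $j$, some nonzero form in $L_j^{\alpha_j+1}$ vanishes on $S$. Dividing it by its last nonzero coefficient, we obtain a solution of \eqref{eq:beta} for some $\beta$. By (1) we have $\beta_j=\alpha_j$ for all $j$. Thus each of the $K_\alpha$ planes $S$ gives two solutions of \eqref{eq:limit} with $c=0$, and by (2) they have the required properties.
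\end{proof}

\subsection{The extremal maps}
Fix $\ell$ and $\tau$ as in Lemma \ref{lem:limit}. Let $T_j$ be a polynomial in one variable, of degree $d_j$ and with the parity of $d_j$, whose derivative has $d_j-1$ simple roots in $(-\tau,\tau)$. A rescaled Chebyshev polynomial will do. Define
\begin{equation}\label{eq:extremal}
\psi_j(x)=\sum_{a=1}^{i+1}\e^a\,T_j\big(\ell_{ja}(x)\big),\qquad x\in S^m.
\end{equation}
Multiplying the terms of lower degree by powers of $|x|^2$, we see that $\psi_j$ is the restriction of a homogeneous polynomial of degree $d_j$.

\begin{prop}\label{prop:lower}
For small $\e>0$, the number of transversal $\Sigma^i$ points of the map \eqref{eq:extremal} is at least \eqref{eq:main}.
\end{prop}
\begin{proof}
Fix $\alpha\in\mathcal A$, and for each $j\ge1$ and $a\le\alpha_j$ choose a root $c_{ja}$ of $T_j'$. There are $\prod_{j\ge1}(d_j-1)^{\alpha_j}$ such choices. Let $(x^0,S^0,u^0)$ be one of the $2K_\alpha$ solutions of \eqref{eq:limit} given by Lemma \ref{lem:limit}. By \eqref{eq:far}, the functions
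\[ \theta_j(x)=T_j'\big(\ell_{j,\alpha_j+1}(x)\big) \]
do not vanish near $x^0$. Near $(x^0,S^0,u^0)$ consider the system
\begin{align}
&T_j'\big(\ell_{ja}(x)\big)=\e^{\alpha_j+1-a}\,u_{ja}\,\theta_j(x)\qquad(a\le\alpha_j),\label{eq:defu}\\
&\Big(\ell_{j,\alpha_j+1}+\sum_{a\le\alpha_j}u_{ja}\ell_{ja}
+\sum_{a>\alpha_j+1}\e^{a-\alpha_j-1}\frac{T_j'(\ell_{ja}(x))}{\theta_j(x)}\,\ell_{ja}\Big)\Big|_S=0.\label{eq:rescaled}
\end{align}
It depends smoothly on $\e$. The roots $c_{ja}$ are simple, so for $\e=0$ it differs from \eqref{eq:limit} only by nonvanishing factors. Hence for small $\e$ it has a nondegenerate solution, which tends to $(x^0,S^0,u^0)$ as $\e\to0$.

For $\e\ne0$, the equations \eqref{eq:defu} just define $u$ as a function of $x$. After this substitution, the left hand side of \eqref{eq:rescaled} becomes
\[ \frac{d_x\psi_j|_S}{\e^{\alpha_j+1}\theta_j(x)}. \]
We have therefore found a nondegenerate zero of $\sigma_\psi$ close to $(x^0,S^0)$.

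The limit point $x^0$ determines $\alpha$ and $c$. Indeed, $\alpha_j+1$ is the first index $a$ with $T_j'(\ell_{ja}(x^0))\neq0$, and $c_{ja}=\ell_{ja}(x^0)$. So all the limit points $(x^0,S^0)$ are distinct, and for small $\e$ so are the zeros that we have found. By \eqref{eq:schur} their number is
\[ \sum_{\alpha\in\mathcal A}2K_\alpha\prod_{j=1}^k(d_j-1)^{\alpha_j}=2\,s_\lambda(1,d_1-1,\dots,d_k-1). \]
By Lemma \ref{lem:section} they give the same number of transversal $\Sigma^i$ points.
\end{proof}

This concludes the proof of Theorem \ref{thm:first}.

\section{Whitney cusps}\label{sec:cusps}

Let $F$ be a smooth map between surfaces, and let $J$ be its Jacobian determinant in local coordinates. Consider a point where $dF$ has rank one and $dJ\neq0$, so that the critical set is a smooth curve nearby. The point is a \emph{cusp} if the derivative of $F$ along this curve has a simple zero there. Equivalently,
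\[ DJ=0\quad\text{and}\quad D^2J\ne0 \]
at the point, where $D$ is a vector field spanning the kernel of $dF$ along the curve \cite{Whi}. Cusps are invariant under local diffeomorphisms of the source and of the target, and they persist under $\mathcal C^3$-small perturbations.

\subsection{The upper bound}
We adapt to the sphere the B\'ezout count used in \cite{FJR}.

\begin{prop}\label{prop:cuspupper}
$\kappa(d)\le2(5d-1)(d-1)$.
\end{prop}
\begin{proof}
Since cusps persist, we may assume that the components $P,Q$ are generic. Then $P$ has $d^2-d+1$ antipodal pairs of critical points on the complex sphere $\{\langle x,x\rangle=1\}$, all nondegenerate \cite{CS}. We may also assume that at each of them
\[ \mathrm{Hess}(P)^{-1}(dQ,dQ)\ne0, \]
where derivatives are taken on the sphere. Consider the homogeneous polynomials
\[ J=\det(\nabla P,\nabla Q,x),\qquad H=\det(\nabla J,\nabla P,x), \]
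of degrees $2d-1$ and $3d-2$. On the sphere $J$ is the Jacobian of $(P,Q)$, and $H$ is, up to sign, the derivative of $P$ along the Hamiltonian field of $J$. Thus a point of $\{J=0\}$ at which $dJ\neq0$, and at which the derivative of $P$ along this curve has a simple zero, is an isolated solution of $J=H=0$.

Near a critical point of $P$ we have $dJ\neq0$, and the curve $\{J=0\}$ is given by $dP=t\,dQ$. It is parametrized by $t$, with velocity $\mathrm{Hess}(P)^{-1}dQ$ at $t=0$. Along the curve, $Q'(0)\neq0$ and $P'=tQ'$. So the critical points of $P$ are isolated solutions of $J=H=0$, and they are not cusps.

At a cusp we therefore have $dP\ne0$. The second derivative of $(P,Q)$ along the critical curve spans the image of the differential, so $P'$ has a simple zero there. Hence cusps are isolated solutions too. By B\'ezout's theorem in $\CP^2$, the number of antipodal pairs of cusps is at most
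\[ (2d-1)(3d-2)-(d^2-d+1)=(5d-1)(d-1).\qedhere \]
\end{proof}

\subsection{Two translated tropical curves}
Let $\Delta$ be the standard triangle in $\R^2$. For a lattice point $a=(a_1,a_2)\in d\Delta$ put $a_0=d-a_1-a_2$ and
\[ \nu(a)=\log\frac{d!}{a_0!\,a_1!\,a_2!}. \]
For $s\in\R^2$, let $A(s)$ be the set of lattice points of $d\Delta$ at which $\nu(a)+\langle a,s\rangle$ is maximal. Set $s_0=0$ and
\[ \pi_l(s)=\frac{e^{s_l}}{1+e^{s_1}+e^{s_2}}\quad(l=0,1,2),\qquad \pi=(\pi_1,\pi_2). \]

\begin{lemma}\label{lem:honeycomb}
The sets $\conv A(s)$ are the faces of the triangulation of $d\Delta$ into $d^2$ unit triangles, with sides parallel to $(1,0)$, $(0,1)$ and $(1,-1)$. Moreover
\[ |a_l-d\,\pi_l(s)|\le3\qquad\text{for all }a\in A(s)\text{ and }l=0,1,2. \]
\end{lemma}
\begin{proof}
For $y>0$, the integers $h\ge0$ that maximize $y^h/h!$ are those with $h\le y\le h+1$. Letting $\theta$ grow from $0$ to $\infty$, we find a value for which the conditions
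\begin{equation}\label{eq:box}
a_l\le\theta e^{s_l}\le a_l+1\quad(l=0,1,2),\qquad a_0+a_1+a_2=d
\end{equation}
have a solution in $\N^3$. Since the sum of the $a_l$ is fixed, $A(s)$ is exactly the set of these solutions. Each $a_l$ takes at most two consecutive values, so $A(s)$ is the vertex set of a face of the stated triangulation. The sets $\conv A(s)$ form a subdivision of $d\Delta$, so all faces occur.

Summing the inequalities in \eqref{eq:box} gives $d\le\theta\sum_le^{s_l}\le d+3$. Hence $d\pi_l\le\theta e^{s_l}\le d\pi_l+3$, which implies the estimate.
\end{proof}

Given $w\in\R^2$ and $N>0$, we define two polynomials of degree $d$ in $z=(z_1,z_2)$:
\begin{equation}\label{eq:PQ}
P_N(z)=\sum_{a}e^{N\nu(a)}z^a,\qquad Q_N(z)=P_N(e^{Nw_1}z_1,e^{Nw_2}z_2).
\end{equation}
Fix $s\in\R^2$, replace $z$ by $(e^{Ns_1}z_1,e^{Ns_2}z_2)$, and divide each polynomial by its largest coefficient. As $N\to\infty$, the resulting map converges to
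\begin{equation}\label{eq:model}
F_s(z)=\Big(\sum_{a\in A(s)}z^a,\ \sum_{b\in A(s+w)}z^b\Big).
\end{equation}
Thus each cusp of $F_s$ in $(\R\setminus\{0\})^2$ gives a cusp of $(P_N,Q_N)$ for large $N$. Different values of $s$ give different cusps, because $N^{-1}\log|z_l|\to s_l$ along them.

Let $\Gamma=\{s:\#A(s)\ge2\}$ be the tropical curve of the first polynomial; that of the second is $\Gamma-w$. We call $w$ \emph{generic} if no vertex of either curve lies on the other. This holds outside a finite union of lines.

The cells $\conv A(s)+\conv A(s+w)$ subdivide $2d\Delta$. For generic $w$, the two-dimensional cells correspond to the following points $s$.
\begin{enumerate}
\item \emph{Vertices.} One of $A(s)$, $A(s+w)$ is a unit triangle and the other is a point. There are $2d^2$ such points $s$.
\item \emph{Crossings.} Both sets are unit segments, with different directions, so the cell is a parallelogram of area $1$. Comparing areas, there are $d^2$ such points $s$.
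\end{enumerate}

We now choose the translation. Fix $R>0$ and let $K=[-R,R]^2$. Consider the linear functions
\[ \varphi_1(a)=a_1,\qquad \varphi_2(a)=a_2,\qquad \varphi_3(a)=a_1+a_2. \]
For $\eta>0$ put $w^0=(-1,-1+\eta)$ and
\[ \rho_l(s)=\frac{\varphi_l(\pi(s))}{\varphi_l(\pi(s+w^0))},\qquad l=1,2,3. \]

\begin{lemma}\label{lem:cubic}
For small $\eta>0$ the following holds for all $s\in K$. The numbers $\rho_1(s),\rho_2(s),\rho_3(s)$ are pairwise distinct, and for any two of them, $\rho$ and $\rho'$, the cubic
\[ G(t)=t(t-\rho')^2-\rho'^2(t-\rho)^2 \]
has three simple positive roots.
\end{lemma}
\begin{proof}
We have
\[ \rho_1=\frac{e+e^{s_1}+e^{s_2+\eta}}{1+e^{s_1}+e^{s_2}},\qquad \rho_2=e^{-\eta}\rho_1, \]
and $\rho_3$ lies strictly between them. For $\eta=0$ the three numbers have a common value $\mu=\mu(s)>1$, and
\[ G(t)=(t-\mu)^2(t-\mu^2) \]
is negative at $t_0=\mu^{3/2}>\mu$. By compactness of $K$, for small $\eta>0$ we still have $t_0>\rho$ and $G(t_0)<0$. Moreover $G(0)<0$, $G(\rho)=\rho(\rho-\rho')^2>0$, and $G(t)>0$ for large $t$. So $G$ changes sign three times on $(0,\infty)$.
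\end{proof}

Fix such an $\eta$. For each $d$ choose a generic $w=w(d)$, with $w(d)\to w^0$ as $d\to\infty$. By Lemma \ref{lem:honeycomb}, uniformly for $s\in K$, $a\in A(s)$ and $b\in A(s+w)$,
\begin{equation}\label{eq:position}
a=d\big(\pi(s)+o(1)\big),\qquad b=d\big(\pi(s+w^0)+o(1)\big).
\end{equation}

\subsection{The local models}

\begin{lemma}\label{lem:vertex}
If $d$ is large, then for every vertex $s\in K$ the map $F_s$ has a cusp in $(\R\setminus\{0\})^2$.
\end{lemma}
\begin{proof}
Suppose that $A(s)=\{v_0,v_1,v_2\}$ and $A(s+w)=\{b\}$; the other case is symmetric. Put $h_l=\det(b,v_l)$. These numbers are nonzero, by \eqref{eq:position} and because $\rho_1\ne\rho_2$. They are distinct, because their differences are $\pm\varphi_1(b)$, $\pm\varphi_2(b)$, $\pm\varphi_3(b)$.

Write $F_s=(f,z^b)$ with $f=z^{v_0}+z^{v_1}+z^{v_2}$, and use the local coordinates $\xi_l=\log|z_l|$. The vector field $D=b_1\partial_{\xi_2}-b_2\partial_{\xi_1}$ spans the kernel of $d(z^b)$. The Jacobian of $F_s$ is $Df$ up to a nonvanishing factor, and
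\[ D^rf=\sum_{l=0}^2h_l^r\,z^{v_l}. \]
The equations $Df=D^2f=0$ say that the vector $(h_lz^{v_l})_l$ is proportional to
\[ (h_1-h_2,\ h_2-h_0,\ h_0-h_1). \]
This prescribes nonzero real values for $z^{v_1-v_0}$ and $z^{v_2-v_0}$. Since $v_1-v_0$ and $v_2-v_0$ form a basis of $\Z^2$, there is a real solution $z$.

At this point $D^3f\neq0$, by the Vandermonde determinant. Also
\[ d(Df)=\sum_l h_lz^{v_l}\langle v_l,d\xi\rangle\ne0, \]
because the coefficients $h_lz^{v_l}$ are nonzero with sum zero, and the $v_l$ are affinely independent. Hence $z$ is a cusp.
\end{proof}

\begin{lemma}\label{lem:crossing}
If $d$ is large, then for every crossing $s\in K$ the map $F_s$ has three cusps in $(\R\setminus\{0\})^2$.
\end{lemma}
\begin{proof}
Write $A(s)=\{a,a+e'\}$ and $A(s+w)=\{b,b+e''\}$. The vectors $e',e''$ form a basis of $\Z^2$. We choose their signs so that the dual basis consists of two of the functions $\varphi_1,\varphi_2,\varphi_3$. Let $(a',a'')$ and $(b',b'')$ be the coordinates of $a$ and $b$ in this basis. By \eqref{eq:position} they are positive, of order $d$, and
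\begin{equation}\label{eq:ratios}
\frac{a'}{b'}=\rho+o(1),\qquad \frac{a''}{b''}=\rho'+o(1),
\end{equation}
where $\rho,\rho'$ are two of the numbers in Lemma \ref{lem:cubic}.

In the monomial coordinates $X=z^{e'}$, $Y=z^{e''}$ we have
\[ F_s=\big(X^{a'}Y^{a''}(1+X),\ X^{b'}Y^{b''}(1+Y)\big). \]
We work where $X,Y\notin\{0,-1\}$, and replace the two components by the logarithms $f,g$ of their absolute values. Put
\[ \xi=\log|X|,\qquad \zeta=\log|Y|,\qquad u=\frac{X}{1+X},\qquad v=\frac{Y}{1+Y}. \]
Then $u,v\in\R\setminus\{0,1\}$ are global coordinates, $du=u(1-u)\,d\xi$, $dv=v(1-v)\,d\zeta$, and
\[ df=(a'+u)\,d\xi+a''d\zeta,\qquad dg=b'd\xi+(b''+v)\,d\zeta. \]
The Jacobian $(a'+u)(b''+v)-a''b'$ has nonzero differential on its zero set. This set is parametrized by
\[ u=tb'-a',\qquad v=\frac{a''}{t}-b'', \]
and along it $df=t\,dg$. So the cusps are the simple zeros of
\[ \frac{dg}{dt}=\frac{b'^2}{u(1-u)}-\frac{a''^2}{t^3\,v(1-v)}. \]
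They correspond to the simple roots, with $t\neq0$ and $u,v\notin\{0,1\}$, of the cubic polynomial
\[
\begin{aligned}
C(t)&=a''^2\,u(1-u)-b'^2\,t^3v(1-v)\\
&=a''^2(tb'-a')(1+a'-tb')-b'^2\,t\,(a''-tb'')\big((1+b'')t-a''\big).
\end{aligned}
\]
By \eqref{eq:ratios}, the coefficients of $C/(b'b'')^2$ differ by $o(1)$ from those of the cubic $G$ of Lemma \ref{lem:cubic}, uniformly for $s\in K$. These cubics $G$ form a compact family. Hence, for large $d$, the polynomial $C$ has three simple positive roots.

Finally, if at one of these roots one of $u,v$ belongs to $\{0,1\}$, then so does the other. The root is then $\rho+o(1)$ and also $\rho'+o(1)$. This is impossible for large $d$, because $|\rho-\rho'|$ is bounded below on $K$.
\end{proof}

\subsection{Counting the cusps}

\begin{proof}[Proof of Theorem \ref{thm:cusps}]
The upper bound is Proposition \ref{prop:cuspupper}. For the lower bound, we first show that few vertices and crossings lie outside $K$.

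If $s\notin K$, then $\pi_l(s)\le e^{-R}$ for some $l\in\{0,1,2\}$. Since $w$ is bounded, $\pi_l(s+w)=O(e^{-R})$ for the same $l$. By Lemma \ref{lem:honeycomb}, the corresponding cell lies within distance $O(e^{-R}d+1)$ of the boundary of $2d\Delta$. Each cell has area at least $1/2$, so there are $O(e^{-R}d^2+d)$ such cells, with an absolute implied constant.

By Lemmas \ref{lem:vertex} and \ref{lem:crossing}, for large $d$ and then large $N$, the map \eqref{eq:PQ} has at least
\[ 2d^2+3d^2-O(e^{-R}d^2+d) \]
real cusps. Since $R$ is arbitrary, this proves the statement about maps of the plane.

To pass to the sphere, let $(P,Q)$ be such a map and consider the homogeneous map of degree $d$
\[ \psi(x)=x_0^d\,(P,Q)\Big(\frac{x_1}{\e x_0},\frac{x_2}{\e x_0}\Big). \]
On the hemisphere $\{x_0>0\}$ use the coordinates $z=(x_1,x_2)/(\e x_0)$. Then
\[ \psi=(1+\e^2|z|^2)^{-d/2}\,(P,Q)(z), \]
which converges to $(P,Q)$, with all derivatives on compact sets, as $\e\to0$. For small $\e$, each of the cusps constructed above therefore gives a cusp of $\psi$ in this hemisphere, and another one at the antipodal point. Hence $\liminf_{d\to\infty}\kappa(d)/d^2\ge10$.
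\end{proof}

\section*{Appendix 1: Examples}

\begin{example}[Critical points and cross-caps]
For $q=1$ we have $k=1$ and $i=m$, and \eqref{eq:main} is Kozhasov's number
\[ 2\big(1+(d-1)+\dots+(d-1)^m\big). \]
At the other extreme, for $i=1$ we have $k=2m-1$, and the transversal $\Sigma^1$ points are Whitney's cross-caps. Here $s_\lambda$ is the $m$-th elementary symmetric polynomial. So the maximal number of cross-caps of a map $S^m\to\R^{2m-1}$ with components of degree $d$ is
\[ 2\binom{2m-1}{m}\,d\,(d-1)^{m-1}. \]
For $m=d=2$ this gives $12$, the preimages of the six pinch points of Steiner's Roman surface.
\end{example}

\begin{example}[Points of corank two]
The first case in which the Schubert problems are not linear is $i=q=2$, that is, maps $S^4\to\R^4$. For components of degree $d$, the maximal number of transversal $\Sigma^2$ points is
\[ 40(d-1)^4+40(d-1)^3+20(d-1)^2. \]
In particular, four quadratic forms on $S^4$ can have $100$ such points, and no more.
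\end{example}

\begin{example}[Cusps of quadratic maps]\label{ex:two}
Let $\psi(x)=(x^TAx,\,x^TBx)$, where $A,B$ are generic symmetric $3\times3$ matrices. The critical points of $\psi$ are the unit vectors in the kernels of the matrices $aA+bB+cI$. Up to sign, they are parametrized by the real points of the smooth cubic
\[ \det(aA+bB+cI)=0, \]
and $\psi$ maps them to the dual curve of this cubic. Cusps of $\psi$ therefore correspond to inflection points of the cubic. A smooth real cubic has nine inflection points, of which exactly three are real. Hence $\kappa(2)=6$, while the bound of Proposition \ref{prop:cuspupper} is $18$.
\end{example}

\end{document}
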